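\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\TA}{\mathsf{TA}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Ini}{\mathcal{I}}
\newcommand{\Rul}{\mathcal{R}}
\newcommand{\F}{\mathbf{F}\,}
\newcommand{\G}{\mathbf{G}\,}
\newcommand{\EL}{\mathsf{ELTL}_{\mathsf{FT}}}
\newcommand{\ELp}{\mathsf{ELTL}_{\mathsf{FT}}^{+}}
\newcommand{\Reach}{\mathit{Reach}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\Core}{\mathit{Core}}
\newcommand{\true}{\mathit{true}}
\newcommand{\inc}[1]{#1\texttt{++}}

\begin{document}

\title{Complexity of Invariants and Liveness\\ in Threshold Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Threshold automata model fault-tolerant distributed algorithms run by any number of processes. Balasubramanian, Esparza, and Lazi\'c proved that their reachability relation is definable in existential Presburger arithmetic. We extend this theorem to paths that must maintain an invariant. As a consequence, we determine the complexity of model checking the temporal logic $\EL$ without the multiplicativity assumption of earlier work. The problem is PSPACE-complete, and it is NP-complete if boundedly many non-emptiness invariants split a cycle of the automaton. PSPACE-hardness holds even under multiplicativity, so the NP bound previously stated for that case fails unless NP${}={}$PSPACE. Finally, we classify all finite families of Boolean invariant templates as NP-complete, PSPACE-complete, or undecidable. Our definability theorem covers every decidable case.
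\end{abstract}

\section{Introduction}

A fault-tolerant distributed algorithm has to be correct for every number of processes and every tolerated number of faults. Its processes typically wait for messages from a certain fraction of their peers. Konnov, Veith, and Widder introduced \emph{threshold automata} to model such algorithms~\cite{KVW}. Violations of their specifications are described in the fault-tolerant temporal logic $\EL$~\cite{KLVW}.

Balasubramanian, Esparza, and Lazi\'c~\cite{BEL} showed that the reachability relation of a threshold automaton is definable in existential Presburger arithmetic. Their formula has since been reduced to polynomial size~\cite{Bala}, implemented in the safety checker TACO~\cite{TACO}, and extended to boundedly many synchronous steps~\cite{EJ}. Other variants of the model are studied in~\cite{KKW,BEJSV}.

The reachability relation only describes the endpoints of a path. Temporal formulas also constrain the configurations in between, for instance by requiring that certain sets of locations never become empty. To deal with several such constraints, both~\cite{KLVW} and~\cite{BEL} pass to a larger system that runs several copies of the path. This needs an assumption called \emph{multiplicativity}, which excludes resilience conditions such as $n=3t+1$ or $f\le 1$, and guards such as $x<1$. To our knowledge, even the decidability of $\EL$ model checking was open without it.

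We analyze invariants without enlarging the system. We begin by proving that $\EL$ model checking is PSPACE-hard, even under multiplicativity. This corrects the NP bound stated in~\cite{BEL}. We then prove our main result: reachability \emph{under an invariant} is definable in existential Presburger arithmetic, for every threshold automaton and every environment. The theorem of~\cite{BEL} is the case of the invariant $\true$. The proof uses Hall's theorem to reorder a path so that $k$ non-emptiness constraints are maintained by at most $3k$ processes.

From the main result we derive a matching PSPACE upper bound for a logic that extends $\EL$. We also obtain an NP bound for a large class of instances, which includes all $\EL$ formulas on automata whose only cycles are self-loops. In the last part we show that any Boolean template over emptiness tests outside our class of invariants leads to undecidability, and we draw the consequences for synthesis. The longer proofs are given in full in the Appendix.

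\section{Threshold Automata}

We use the model of~\cite{BEL}. The set $\N$ contains $0$, and numbers are written in binary unless stated otherwise.

\subsubsection*{Environments and automata.}
An \emph{environment} $(\Pi,\mathit{RC},N)$ consists of parameters $\Pi$ over $\N$, a quantifier-free Presburger formula $\mathit{RC}$ over $\Pi$ (the \emph{resilience condition}), and a linear function $N$ giving the number of processes. A \emph{threshold automaton} $\TA=(\Loc,\Ini,\Gamma,\Rul)$ has finite sets of locations $\Loc$, initial locations $\Ini\subseteq\Loc$, shared variables $\Gamma$, and rules $\Rul$.

A \emph{guard} is an inequality $x\ge T(p)$ or $x<T(p)$, where $x\in\Gamma$ and $T$ is an affine function of the parameters with rational coefficients. The negation of a guard is again a guard. A \emph{rule} $r=(\mathit{from},\mathit{to},\varphi,u)$ consists of two locations, a conjunction $\varphi$ of guards, and an update $u\in\{0,1\}^\Gamma$. We view $(\Loc,\Rul)$ as a directed multigraph.

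The environment is \emph{multiplicative} for $\TA$ if $N$ is homogeneous, and the solutions of $\mathit{RC}$ and the rational solutions of each guard are closed under multiplication by positive integers. None of our upper bounds assumes this.

\subsubsection*{Configurations and paths.}
For $\kappa\in\N^\Loc$ and $S\subseteq\Loc$, let $\kappa(S)=\sum_{\ell\in S}\kappa(\ell)$ and $|\kappa|=\kappa(\Loc)$. A \emph{configuration} is a triple $\sigma=(\kappa,g,p)\in\N^\Loc\times\N^\Gamma\times\N^\Pi$ with $p\models\mathit{RC}$ and $|\kappa|=N(p)$. The entries of $\kappa$ are its \emph{counters}. It is \emph{initial} if $g=0$ and $\kappa(\Loc\setminus\Ini)=0$.

A rule can fire if $\kappa(\mathit{from})>0$ and $(g,p)\models\varphi$. Firing moves one process from $\mathit{from}$ to $\mathit{to}$ and adds $u$ to $g$. A \emph{path} is a finite or infinite sequence of configurations linked by firings. The \emph{Parikh vector} $y\in\N^\Rul$ of a finite path counts the firings of each rule.

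Let $\Phi$ be the set of guards of the automaton and of the formula under consideration. A guard with variable $x$ and threshold $T$ is \emph{crossed} if $g(x)\ge T(p)$. The \emph{context} of a configuration is its set of crossed guards. It determines the truth values of all guards, and it can only grow along a path. A path with constant context is \emph{steady}.

\subsubsection*{Specifications.}
We abbreviate $\kappa(S)=0$ to $S=0$ and $\kappa(S)\ge1$ to $S\ne0$. The logic $\EL$ has the usual semantics on infinite paths and the grammar
\begin{align*}
\psi&::=\mathit{pf}\mid\G\psi\mid\F\psi\mid\psi\wedge\psi
&\mathit{cf}&::=S=0\mid S\ne0\mid\mathit{cf}\wedge\mathit{cf}\\
\mathit{pf}&::=\mathit{cf}\mid\mathit{gf}\Rightarrow\mathit{cf}
&\mathit{gf}&::=\mathit{guard}\mid\mathit{gf}\wedge\mathit{gf}\mid\mathit{gf}\vee\mathit{gf}
\end{align*}
where $\mathit{guard}$ is a guard of $\TA$.

\begin{definition}[Parameterized safety and liveness]
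Given an environment, a threshold automaton, and a formula $\psi$, decide whether some infinite path from some initial configuration satisfies $\psi$.
\end{definition}

We use that a satisfiable existential Presburger formula has a solution with polynomially many bits~\cite{GS}. In particular, satisfiability of such formulas is in NP.

\section{Hardness of Non-Emptiness Invariants}\label{sec:hard}

\begin{theorem}\label{th:hard}
Parameterized safety and liveness for $\EL$ is PSPACE-hard. This holds even for multiplicative environments and formulas $\G\theta\wedge\F\pi$, where $\theta$ is a conjunction of tests $S\ne0$ and $\pi$ is a conjunction of $\mathit{pf}$-formulas.
\end{theorem}

\begin{proof}
The following problem is PSPACE-complete~\cite{GKMP}. Given a 3-CNF formula over $v_1,\dots,v_m$ and satisfying assignments $\alpha,\beta$, can $\alpha$ be turned into $\beta$ by flipping one variable at a time, passing only through satisfying assignments?

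Let $\alpha_i,\beta_i\in\{v_i,\bar v_i\}$ be the literals made true by $\alpha$ and $\beta$. Take one parameter $n$, with $\mathit{RC}=\true$ and $N(n)=n$, and one shared variable $x$. The locations are the $2m$ literals and the initial locations $e_1,\dots,e_m$. The rules are
\[
(e_i,\alpha_i,\true,\inc{x}),\quad(\lambda,\bar\lambda,\true,0),\quad(\lambda,\lambda,\true,0),\quad(e_1,e_1,x\ge m+1,0)
\]
for all $i$ and all literals $\lambda$. The only guard is $x\ge m+1$, so the environment is multiplicative. For a clause $C$, seen as a set of literals, let $\widehat C=C\cup\{e_i:\alpha_i\in C\}$. Put
\begin{align*}
\theta&\equiv\textstyle\bigwedge_C\widehat C\ne0\ \wedge\ \bigwedge_i\{e_i,v_i,\bar v_i\}\ne0,\\
\pi&\equiv\textstyle\Ini=0\ \wedge\ (x\ge m+1\Rightarrow\Loc=0)\ \wedge\ \bigwedge_i\{\beta_i\}\ne0.
\end{align*}

Suppose a path satisfies $\G\theta\wedge\F\pi$. When $\pi$ holds, every process has left $\Ini$, so $x=n$. Since $\Loc$ is not empty, $n\le m$. By $\theta$, each of the $m$ disjoint sets $\{e_i,v_i,\bar v_i\}$ therefore contains exactly one process at all times. Reading $e_i$ as $\alpha_i$, every configuration encodes a satisfying assignment. The first one is $\alpha$, each step flips at most one variable, and $\pi$ forces $\beta$.

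Conversely, given a sequence of flips, start with one process in each $e_i$. Move it to $\alpha_i$, perform the flips, and fire a self-loop forever. \qed
\end{proof}

\begin{remark}
Theorem~6 of~\cite{BEL} states that the problem is in NP for multiplicative environments. Its algorithm checks an invariant $S\ne0$ only at the ends of steady segments, and justifies this by doubling the path. But doubling can make the premise of an implication $\mathit{gf}\Rightarrow\mathit{cf}$ true.

For a concrete instance, take the environment above, $\Ini=\{a\}$, and the rules $(a,b,\true,\inc{x})$, $(b,c,\true,0)$, $(c,c,\true,0)$, and $(c,c,x\ge2,0)$. No path satisfies
\[
\G(\{a,c\}\ne0)\wedge\F\bigl(\{a,b\}=0\wedge(x\ge2\Rightarrow\Loc=0)\bigr),
\]
because the formula forces $n=1$ and the single process must pass through $b$. Yet the steady path $a\to b\to c$ passes all checks of the algorithm. The reachability results of~\cite{BEL} are not affected.
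\end{remark}

\section{Reachability under Invariants}\label{sec:reach}

A \emph{lower bound} is an inequality $\kappa(S)\ge c$ with an integer constant $c\ge1$. \emph{Positive combinations} are built with $\wedge$, $\vee$, and the two truth values.

\begin{definition}[Invariants]\label{def:inv}
An \emph{invariant} is a conjunction $\theta$ of clauses of two kinds:
\begin{itemize}
\item \emph{monotone clauses}, which are positive combinations of guards and lower bounds;
\item \emph{zero clauses} $\gamma\vee S=0$, where $\gamma$ is a positive combination of guards.
\end{itemize}
A \emph{$\theta$-path} is a path all of whose configurations satisfy $\theta$. The relation $\Reach_\theta$ contains $(\sigma,\sigma',y)$ iff some $\theta$-path from $\sigma$ to $\sigma'$ has Parikh vector $y$.
\end{definition}

Every $\mathit{pf}$-formula becomes an invariant once implications are distributed over conjunctions and negations are pushed into the guards.

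A rule is \emph{cyclic} if it lies on a cycle of $(\Loc,\Rul)$. A set $S$ \emph{splits a cycle} if some cyclic rule leads from inside $S$ to outside $S$ or vice versa. The \emph{weight} $w$ of $\theta$ is the sum of the constants $c$ of its distinct lower bounds $\kappa(S)\ge c$. Its \emph{cyclic weight} $w^\circ\le w$ is the same sum restricted to those $S$ that split a cycle. For invariants coming from $\EL$, the weight is just the number of distinct tests $S\ne0$.

We construct a formula for $\Reach_\theta$, starting with a setting without guards and shared variables.

\subsubsection*{Token runs.}
Let $(V,E)$ be a directed multigraph, and view $\kappa\in\N^V$ as a placement of tokens. A \emph{move} sends one token along one edge, and a \emph{token run} is a finite sequence of moves. We write $\kappa\xrightarrow{y}\kappa'$ if some token run from $\kappa$ to $\kappa'$ uses each edge $e$ exactly $y_e$ times. We write $\kappa\xrightarrow{y}_M\kappa'$ if, in addition, all its placements, including the first and the last, belong to the set $M$.

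The following lemma is known~\cite{Esp,VSS}, and underlies the formulas of~\cite{BEL,Bala}. The Appendix recalls its proof.

\begin{lemma}\label{lem:flow}
Given a multigraph, an existential Presburger formula for the relation $\kappa\xrightarrow{y}\kappa'$ can be computed in polynomial time.
\end{lemma}

Our key lemma says that, however many tokens there are, a small group of them can maintain the invariant alone.

\begin{lemma}\label{lem:key}
Let $M\subseteq\N^\Loc$ be defined by a positive combination of lower bounds, of weight at most $w$. Then $\kappa\xrightarrow{y}_M\kappa'$ holds in $(\Loc,\Rul)$ iff there are $a,a',e,u_0,u_1,u_2\in\N^\Loc$ and $y_1,y_2,y_3\in\N^\Rul$ such that
\begin{itemize}
\item[(i)] $\kappa=a+u_0$, $\ \kappa'=a'+u_2$, $\ y=y_1+y_2+y_3$, $\ e\le u_1$, and $a,a'\in M$;
\item[(ii)] $u_0\xrightarrow{y_1}u_1\xrightarrow{y_3}u_2$;
\item[(iii)] $|a+e|\le3w$ and $a+e\xrightarrow{y_2}_Ma'+e$.
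\end{itemize}
\end{lemma}

\begin{proof}
($\Leftarrow$) Adding idle tokens to the three runs gives
\[
a+u_0\xrightarrow{y_1}a+u_1\xrightarrow{y_2}a'+u_1\xrightarrow{y_3}a'+u_2.
\]
The first part stays above $a$, the second above the run of (iii), and the third above $a'$. As $M$ is upward closed, the whole run stays in $M$.

($\Rightarrow$) Let the lower bounds be $\kappa(S_j)\ge c_j$ for $j\in[k]=\{1,\dots,k\}$, and put $c(J)=\sum_{j\in J}c_j$ for $J\subseteq[k]$. Say that $\nu'$ \emph{dominates} $\nu$ if each of these bounds that holds in $\nu$ also holds in $\nu'$. In that case $\nu\in M$ implies $\nu'\in M$.

Take a token run $\kappa=\kappa_0,\dots,\kappa_h=\kappa'$ in $M$ with edge counts $y$. Give the tokens identities, so that each follows a walk. For a set $Q$ of tokens, let $\kappa_t|Q$ be their placement at time $t$.

\emph{Tokens for the endpoints.}
For each bound $j$ that holds at time $0$, select $c_j$ tokens that are in $S_j$ at that time. Do the same for time $h$. The set $B$ of selected tokens has size at most $2w$.

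\emph{Bounds with few visitors.}
For $J\subseteq[k]$, let $V(J)$ be the set of tokens outside $B$ that are in $\bigcup_{j\in J}S_j$ at some time. Choose an inclusion-maximal $J$ with $|V(J)|\le c(J)$. It exists because $\emptyset$ satisfies the inequality. Put $A=B\cup V(J)$.

\emph{Parking tokens for the other bounds.}
For nonempty $K\subseteq[k]\setminus J$, maximality gives
\[
|V(K)\setminus V(J)|=|V(J\cup K)|-|V(J)|>c(J\cup K)-c(J)=c(K).
\]
Apply Hall's theorem with $c_j$ copies of each $j\notin J$. It yields pairwise disjoint sets $E_j\subseteq V(\{j\})\setminus V(J)$ with $|E_j|=c_j$. Their union $E$ is disjoint from $A$, and
\[
|A|+|E|\le2w+c(J)+c([k]\setminus J)\le3w.
\]

Cut the walk of each token in $E_j$ at a point where it is in $S_j$. Cut the walk of each token outside $A\cup E$ at its start. Let $u_1$ be the placement of all tokens outside $A$ at their cut points, and let $e\le u_1$ be that of the tokens in $E$. Let $u_0,u_2$ be the initial and final placements of the tokens outside $A$, and let $y_1,y_3$ count their moves before and after the cuts. Finally, let $a=\kappa_0|A$ and $a'=\kappa_h|A$, and let $y_2$ count the moves of the tokens in $A$.

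Tokens move independently of each other, so (ii) holds. Since $B\subseteq A$, the placement $a$ dominates $\kappa_0$ and $a'$ dominates $\kappa_h$. This gives (i). For (iii), start from $a+e$ and replay the moves of $A$ in their original order. Every placement reached has the form $\kappa_t|A+e$, and it dominates $\kappa_t$. Indeed, for $j\in J$ every token that ever visits $S_j$ belongs to $A$, and for $j\notin J$ we have $e(S_j)\ge c_j$. \qed
\end{proof}

We call a relation \emph{$s$-small} if it is a union of relations, each defined by an existential Presburger formula of size $s^{O(1)}$. There is no bound on the number of these relations. All constants hidden in $O(\cdot)$ are absolute.

\begin{lemma}\label{lem:run}
Let $\mu(\kappa,\xi)$ be a positive combination of lower bounds on $\kappa$ and linear inequalities on further variables $\xi$. Let $w,w^\circ$ be its weights, $s$ the size of $\TA$ and $\mu$, and $M(\xi)=\{\kappa:\mu(\kappa,\xi)\}$. Then
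\[
\Run_\mu=\{(\kappa,\kappa',y,\xi):\kappa\xrightarrow{y}_{M(\xi)}\kappa'\}
\]
is $s$-small, and is defined by an existential Presburger formula computable in time $(s+w)^{O(w^\circ+1)}$.
\end{lemma}

The proof is in Appendix~\ref{app:reach}. It applies Lemma~\ref{lem:key} twice. The first application leaves $3w$ tokens, which use non-cyclic rules at most $3w|\Loc|$ times. Between two such moves, only bounds that split a cycle can change their truth value. The second application therefore leaves $3w^\circ$ tokens, whose placements we list explicitly.

\subsubsection*{The formula $\phi^\theta_{\mathit{steady}}$.}
Fix an invariant $\theta$, and let $\mu$ be the conjunction of its monotone clauses, with $\xi=(g,p)$. Let $\phi^\theta_{\mathit{steady}}(\sigma,\sigma',y)$ be the conjunction of four conditions.

\paragraph{Step 1.} $\sigma$ and $\sigma'$ are configurations with equal parameters and equal contexts, and $\sigma'.g=\sigma.g+\sum_ry_r\cdot r.u$.

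\paragraph{Step 2.} For every rule $r$, either $y_r=0$ or $\sigma\models r.\varphi$.

\paragraph{Step 3.} For every zero clause $\gamma\vee S=0$, either $\sigma\models\gamma$, or else $\sigma.\kappa(S)=0$ and $y_r=0$ for all $r$ with $r.\mathit{to}\in S$.

\paragraph{Step 4.} $\Run_\mu(\sigma.\kappa,\sigma'.\kappa,y,(\sigma.g,\sigma.p))$ holds.

\begin{proposition}\label{prop:steady}
$\phi^\theta_{\mathit{steady}}(\sigma,\sigma',y)$ holds iff there is a steady $\theta$-path from $\sigma$ to $\sigma'$ with Parikh vector $y$.
\end{proposition}

\begin{proof}
On a steady path, all guards keep the truth value they have in $\sigma$, so the four conditions are necessary. Conversely, fire from $\sigma$ the rules of the token run given by Step~4. By Step~1 the shared variables stay between $\sigma.g$ and $\sigma'.g$, so the context never changes. Hence every firing is allowed by Step~2, the zero clauses hold throughout by Step~3, and the monotone clauses hold throughout by Step~4. \qed
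\end{proof}

\subsubsection*{The formula $\phi^\theta_{\mathit{reach}}$.}
The context changes at most $K=|\Phi|$ times along a path. So $(\sigma,\sigma',y)\in\Reach_\theta$ iff there are configurations $\sigma=\sigma_0,\sigma_0',\dots,\sigma_K,\sigma_K'=\sigma'$ such that a steady $\theta$-path leads from each $\sigma_i$ to $\sigma_i'$, at most one firing leads from each $\sigma_i'$ to $\sigma_{i+1}$, and the Parikh vectors of these pieces add up to $y$.

By Proposition~\ref{prop:steady}, this is expressed by an existential formula $\phi^\theta_{\mathit{reach}}$ that has polynomial size apart from $K+1$ positive occurrences of $\Run_\mu$. Substituting the formulas of Lemma~\ref{lem:run} for these occurrences proves our main result.

\begin{theorem}\label{th:main}
Let $\TA$ be a threshold automaton over an arbitrary environment, let $\theta$ be an invariant of weight $w$ and cyclic weight $w^\circ$, and let $s$ be their total size.
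\begin{itemize}
\item[(a)] $\Reach_\theta$ is defined by an existential Presburger formula computable in time $(s+w)^{O(w^\circ+1)}$.
\item[(b)] $\Reach_\theta$ is $s$-small.
\end{itemize}
\end{theorem}

\begin{remark}
For $\theta=\true$, part (a) gives Theorem~5 of~\cite{BEL}, whose decomposition into steady paths we have followed. For their class of automata, Konnov \emph{et al.}~\cite{KLVW} preserve a single test $S\ne0$ by rescheduling individual processes, and enlarge the system for conjunctions of tests. Leaving a process in a location as a witness is also familiar from disjunctive guards~\cite{EK} and immediate observation nets~\cite{ERW}. Those arguments may change the number of processes or of firings. Threshold guards observe both, and the matching argument of Lemma~\ref{lem:key} preserves both.
\end{remark}

\section{Safety and Liveness}\label{sec:live}

Theorem~\ref{th:main} applies to a logic larger than $\EL$. Call a formula \emph{slow} if it is a guard or begins with $\mathbf F$ or $\mathbf G$. Along a path, a slow formula changes its truth value at most once.

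\begin{definition}[The logic $\ELp$]
Formulas of $\ELp$ are built with $\wedge$, $\vee$, $\mathbf F$, and $\mathbf G$ from guards and from linear inequalities over counters and parameters. In every subformula $\G\chi$, the body $\chi$ must be a conjunction of clauses as in Definition~\ref{def:inv}, except that slow formulas may take the place of guards. The weight and cyclic weight of a formula count the lower bounds that occur in such a body outside its slow subformulas.
\end{definition}

Every $\EL$ formula translates in polynomial time into $\ELp$, with constant $1$ in all lower bounds.

\begin{example}
Fairness constraints $\G\F\pi$ with propositional $\pi$ have weight $0$. So does the response property $\G(S=0\vee\F S'\ne0)$. The formula $\G(S\ne0\vee\kappa(S')\ge2)$ has weight $3$. The last two are outside the grammar of $\EL$.
\end{example}

\begin{theorem}\label{th:live}
Over arbitrary environments, parameterized safety and liveness for $\EL$ and for $\ELp$ is
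\begin{itemize}
\item[(a)] PSPACE-complete;
\item[(b)] NP-complete on instances of cyclic weight at most $k$, for every fixed $k\ge0$, if the constants of lower bounds are written in unary.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:live}. Following the treatment of $\mathbf F$ and $\mathbf G$ by Sistla and Clarke~\cite{SC} and the lasso constructions of~\cite{KLVW,BEL}, it cuts a path into linearly many segments, each of which must maintain one invariant. Theorem~\ref{th:main}(a) then gives the NP bound. Theorem~\ref{th:main}(b) shows that a lasso of exponential length with exponentially many processes suffices, and such a lasso can be guessed in polynomial space.

If all cycles are self-loops, no set splits a cycle. Hence:

\begin{corollary}
Over arbitrary environments, parameterized safety and liveness for $\EL$ is NP-complete for automata whose only cyclic rules are self-loops.
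\end{corollary}

The automata of Theorem~\ref{th:hard} show that cycles of length two, without updates, already make the problem PSPACE-hard.

\section{Classification of Invariants}\label{sec:class}

Definition~\ref{def:inv} excludes clauses such as $S=0\vee S'=0$ and $S=0\vee S'\ne0$. We show that this is necessary.

A \emph{template} is a function $f\colon\{0,1\}^k\to\{0,1\}$. For a finite set $\mathfrak F$ of templates, an \emph{$\mathfrak F$-formula} is a conjunction of formulas $f(S_1\ne0,\dots,S_k\ne0)$, where $f\in\mathfrak F$ and the $S_i$ are arbitrary, possibly empty, sets of locations.

\begin{definition}
$\mathrm{MC}(\mathfrak F)$ is parameterized safety and liveness for formulas $\G\theta\wedge\F\pi$, where $\theta$ is an $\mathfrak F$-formula and $\pi$ is a conjunction of $\mathit{pf}$-formulas.
\end{definition}

Let $Z(f)$ be the set of coordinates that are $0$ in every vector satisfying $f$. Call $f$ \emph{semi-monotone} if raising a coordinate outside $Z(f)$ never changes the value of $f$ from $1$ to $0$. Call $f$ \emph{negative} if it is constant or a conjunction of negated variables. Negative templates are semi-monotone.

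\begin{theorem}\label{th:class}
For every finite set $\mathfrak F$ of templates, $\mathrm{MC}(\mathfrak F)$ is
\begin{itemize}
\item[(a)] NP-complete if all templates in $\mathfrak F$ are negative;
\item[(b)] PSPACE-complete if all are semi-monotone and some is not negative;
\item[(c)] undecidable otherwise. In this case, there are an automaton and an $\mathfrak F$-formula $\theta$ for which reachability by $\theta$-paths is not Presburger definable.
\end{itemize}
\end{theorem}

The proof is in Appendix~\ref{app:class}. For (c), any template that is not semi-monotone lets one process test a location for emptiness. This process can then make a group of processes run around a cycle in step with it, which multiplies two parameters.

\begin{remark}
The undecidability results of~\cite{KKW,EJ} concern extensions of threshold automata. Theorem~\ref{th:class}(c) uses the standard model and changes only the specification.
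\end{remark}

\section{Synthesis of Threshold Guards}

In \emph{bounded synthesis}~\cite{BEL}, some coefficients of the guards are left open. Given a formula $\psi$ and a bound in unary, we ask for rational values of these coefficients, encoded within that many bits, such that no infinite path from an initial configuration satisfies $\psi$. In~\cite{BEL}, only values that make the environment multiplicative are admitted. We admit all values.

\begin{corollary}
Bounded synthesis for $\EL$ and for $\ELp$ is PSPACE-complete. Under the restrictions of Theorem~\ref{th:live}(b) it is $\Sigma_2^p$-complete.
\end{corollary}

\begin{proof}
Guess the values and apply Theorem~\ref{th:live}; the weights do not depend on them. PSPACE-hardness follows from Theorem~\ref{th:hard}, with no open coefficients. The $\Sigma_2^p$-hardness reduction of~\cite[Theorem~8]{BEL} applies unchanged, since its formula has weight $0$ and all choices of values make its environment multiplicative. \qed
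\end{proof}

\section{Conclusions}

Reachability in threshold automata remains definable in existential Presburger arithmetic when paths must maintain an invariant. This gives exact complexity bounds for safety, liveness, and bounded synthesis in all environments. Multiplicativity does not lower the complexity, whereas bounding the number of non-emptiness invariants that split a cycle lowers it to NP. Among invariants generated by Boolean templates over emptiness tests, our class is the largest decidable one.

\appendix

\section{Detailed proofs from Section~\ref{sec:reach}}\label{app:reach}

\subsection{Proof of Lemma~\ref{lem:flow}}

We claim that $\kappa\xrightarrow{y}\kappa'$ holds iff
\begin{itemize}
\item[(1)] $\kappa'(v)=\kappa(v)+\sum_{e\text{ enters }v}y_e-\sum_{e\text{ leaves }v}y_e$ for every vertex $v$, and
\item[(2)] the source of every edge with $y_e>0$ can be reached, along such edges, from a vertex $v$ with $\kappa(v)>0$.
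\end{itemize}
Both conditions are clearly necessary. Conversely, take $y_e$ copies of each edge $e$. Add a vertex $*$ with $\kappa(v)$ edges to each $v$ and $\kappa'(v)$ edges from each $v$. By (1), in-degrees equal out-degrees, and by (1) and (2), all edges are reachable from $*$. So there is an Euler circuit. Cutting it at $*$ gives one walk for each token, and we execute these walks one after another.

Condition (2) is expressed with existential variables $d_v$. If $y_e>0$ and $e$ has source $v$, we require that $\kappa(v)>0$, or that $y_{e'}>0$ and $d_{v'}<d_v$ for some edge $e'$ from a vertex $v'$ to $v$. \qed

\subsection{Proof of Lemma~\ref{lem:run}}

Let $\Core_\mu(b,b',z,\xi)$ mean that $|b|\le3w$ and $b\xrightarrow{z}_{M(\xi)}b'$. Lemma~\ref{lem:key} applies to $M(\xi)$ for each $\xi$. Together with Lemma~\ref{lem:flow}, it defines $\Run_\mu$ by an existential formula that has polynomial size apart from one positive occurrence of $\Core_\mu$. So it suffices to prove both claims for $\Core_\mu$.

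Let $\mathcal G$ be the multigraph whose vertices are the $\beta\in\N^\Loc$ with $|\beta|\le3w$, with an edge labelled $r$ for each move along a rule $r$. Its number $n$ of vertices satisfies
\[
n\le(|\Loc|+1)^{3w}\qquad\text{and}\qquad n\le(3w+1)^{|\Loc|}.
\]
Then $\Core_\mu(b,b',z,\xi)$ holds iff $\mathcal G$ has a walk from $b$ to $b'$ with label counts $z$ and with all vertices in $M(\xi)$.

\paragraph{A first formula.}
A walk in $\mathcal G$ is a token run with a single token. Using Lemma~\ref{lem:flow} for $\mathcal G$, we state that there are $\iota,\iota',x$ such that
\begin{itemize}
\item $|\iota|=1$ and $\iota\xrightarrow{x}\iota'$;
\item $b=\sum_\beta\iota(\beta)\beta$ and $b'=\sum_\beta\iota'(\beta)\beta$;
\item each $z_r$ is the sum of $x_e$ over the edges $e$ labelled $r$;
\item $\mu(\beta,\xi)$ holds for every $\beta$ that has $\iota(\beta)>0$ or is entered by an edge with $x_e>0$.
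\end{itemize}
This defines $\Core_\mu$, and hence $\Run_\mu$, in time $s^{O(w+1)}$.

\paragraph{Reducing the exponent.}
A non-cyclic rule takes a token out of a strongly connected component for good. So a run of at most $3w$ tokens uses such rules at most $D=3w|\Loc|$ times. Therefore $\Core_\mu(b,b',z,\xi)$ holds iff $|b|\le3w$ and there are $b=b_0,b_0',\dots,b_D,b_D'=b'$ such that
\begin{itemize}
\item a token run in $M(\xi)$ using only cyclic rules leads from each $b_i$ to $b_i'$;
\item at most one move leads from each $b_i'$ to $b_{i+1}$;
\item the edge counts of all these pieces add up to $z$.
\end{itemize}

Obtain $\mu'(\kappa,(\xi,\xi'))$ from $\mu$ by replacing $\kappa(S)\ge c$ with $\xi'(S)\ge c$ whenever $S$ does not split a cycle. Here $\xi'\in\N^\Loc$ is a vector of new variables, so $\mu'$ has weight $w^\circ$. Cyclic rules preserve $\kappa(S)$ for these sets $S$. Hence $\mu(\kappa,\xi)$ and $\mu'(\kappa,(\xi,b_i))$ agree along every run from $b_i$ that uses only cyclic rules.

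The first item can thus be written as $\Run_{\mu'}(b_i,b_i',z_i,(\xi,b_i))$, with $z_i$ required to vanish on non-cyclic rules. We use the first formula for each of these $D+1$ occurrences of $\Run_{\mu'}$. The total time is $(s+w)^{O(w^\circ+1)}$.

\paragraph{Smallness.}
We use a standard decomposition of walks (compare~\cite{KT}). Fix a tuple $(b,b',z,\xi)$ in $\Core_\mu$ and a walk $W$ witnessing it.

Suppose a walk has more than $n(n+1)$ positions, and mark the first occurrence of each vertex. More than $n^2$ positions are unmarked, and they form at most $n$ blocks. So some $n+1$ consecutive positions are unmarked. They contain a nonempty closed subwalk of length at most $n$, and deleting it changes neither the endpoints nor the set of visited vertices. By repeating this we reduce $W$ to a walk $W_0$ of length less than $n(n+1)$ that visits the same vertices.

Let $z_0$ be the label counts of $W_0$, and let $X\subseteq\{0,\dots,n\}^\Rul$ be the set of label counts of the deleted closed walks. Then $z-z_0$ is a nonnegative integer combination of $X$. Eisenbrand and Shmonin~\cite{ES} prove that every nonnegative integer combination of vectors in $\mathbb Z^d$ with entries of absolute value at most $n$ is such a combination of at most $2d\log_2(4dn)$ of them. With $d=|\Rul|$, let $z_1,\dots,z_q\in X$ be the vectors this provides for $z-z_0$.

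Consider the formula that fixes $b$ and $b'$ to their given values, fixes the truth values of the inequalities of $\mu$ on $\xi$, and requires $z\in z_0+\N z_1+\dots+\N z_q$. The given tuple satisfies it. Every solution belongs to $\Core_\mu$: the set $M(\xi)$ is unchanged, and each deleted closed walk can be inserted into $W_0$ any number of times without visiting new vertices. The formula has size $s^{O(1)}$, because $\log n\le|\Loc|\log(3w+1)$ and $w\le s2^s$. \qed

\section{Detailed proofs from Section~\ref{sec:live}}\label{app:live}

Fix a formula $\psi$ of $\ELp$, and let $\mathcal T$ be the set of its subformulas that begin with $\mathbf F$ or $\mathbf G$. For $H\subseteq\mathcal T$ and a subformula $\chi$, obtain $\chi[H]$ by replacing each outermost member of $\mathcal T$ in $\chi$ with true if it is in $H$, and with false otherwise. Then
\[
\textstyle\theta_H=\bigwedge_{\G\chi\in H}\chi[H]
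\]
is an invariant of polynomial size whose weights are at most those of $\psi$.

\begin{definition}
A \emph{plan} consists of sets $H_0,\dots,H_m\subseteq\mathcal T$ with $m\le2|\mathcal T|+1$ and an index $l\le m$, such that $H_l=\dots=H_m$, and $\G\chi\in H_i$ implies $\G\chi\in H_{i+1}$ for $i<m$. It is \emph{realized} by configurations $\sigma_0,\sigma_0',\dots,\sigma_m,\sigma_m',\sigma_{m+1}$ and vectors $y_0,\dots,y_m$ if
\begin{itemize}
\item[(1)] $\sigma_0$ is initial and satisfies $\psi[H_0]$;
\item[(2)] for $i\le m$, $(\sigma_i,\sigma_i',y_i)\in\Reach_{\theta_{H_i}}$, and one firing leads from $\sigma_i'$ to $\sigma_{i+1}$;
\item[(3)] whenever $\F\chi\in H_i$, there is $j$ with $\min(i,l)\le j\le m$ and $\sigma_j'\models\chi[H_j]$;
\item[(4)] $\sigma_{m+1}.\kappa=\sigma_l.\kappa$, and for every guard in $\Phi$, either it is crossed in $\sigma_l$ or its variable has the same value in $\sigma_l$ and $\sigma_{m+1}$.
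\end{itemize}
\end{definition}

\begin{lemma}\label{lem:plan}
Some infinite path from an initial configuration satisfies $\psi$ iff some plan can be realized.
\end{lemma}

\begin{proof}
($\Leftarrow$) Concatenate the paths given by (2), and call the part from $\sigma_l$ to $\sigma_{m+1}$ the loop. It contains at least one firing. By (4), it restores the counters, and every guard is either already crossed or has a variable that the loop does not update. So the loop can be repeated forever, and all repetitions have the same sequence of counters, parameters, and contexts.

Each position of the resulting infinite path lies in a copy of the segment from $\sigma_i$ to $\sigma_i'$ for some $i$, which we call its index. We show by induction on the subformula $\chi$ that a position of index $i$ whose configuration satisfies $\chi[H_i]$ satisfies $\chi$. This is clear for atoms, conjunctions, and disjunctions.

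Let $\G\chi\in H_i$. The current position and all later ones have indices $j$ with $\G\chi\in H_j$. Their configurations satisfy $\theta_{H_j}$, and hence $\chi[H_j]$. By induction, all these positions satisfy $\chi$.

Let $\F\chi\in H_i$, and take $j$ from (3). Either $i\le j<l$, or $j\ge l$ and segment $j$ recurs forever. In both cases a copy of $\sigma_j'$ occurs at or after the current position, and by induction it satisfies $\chi$.

By (1), the path satisfies $\psi$.

($\Rightarrow$) Take a path satisfying $\psi$, and let $H(t)$ be the set of members of $\mathcal T$ that hold at position $t$. A subformula $\chi$ holds at $t$ iff the configuration at $t$ satisfies $\chi[H(t)]$.

The set $H(t)$ changes at most $|\mathcal T|$ times. Every shared variable is eventually constant or eventually crosses all its guards. Only finitely many counter vectors occur, as the number of processes is fixed. So there is a position $t_1$ such that $H(t)$ is constant for $t\ge t_1$, every guard is crossed at $t_1$ or has a variable that is constant from $t_1$ on, and the counter vector at $t_1$ recurs infinitely often.

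For each $\F\chi\in H(t_1)$, choose a position at or after $t_1$ where $\chi$ holds. Choose $t_2$ beyond $t_1$ and all these positions, with the same counters as $t_1$. Cut the positions $0,\dots,t_2-1$ into intervals: after each $t$ with $H(t)\ne H(t+1)$, after each chosen position, and before $t_1$. This gives $m+1\le2|\mathcal T|+2$ nonempty intervals.

Let $\sigma_i,\sigma_i'$ be the first and last configurations of interval $i$, let $y_i$ be its Parikh vector, and let $H_i$ be the value of $H(t)$ on it. Let $l$ be the interval starting at $t_1$, and $\sigma_{m+1}$ the configuration at $t_2$. This is a plan, and (1), (2), and (4) hold by construction. For (3), let $\F\chi\in H_i$. If $\F\chi\in H(t_1)$, its chosen position ends an interval $j\ge l$. Otherwise there is a last position satisfying $\F\chi$. That position satisfies $\chi$ and ends an interval $j\ge i$. \qed
\end{proof}

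\subsection{Proof of Theorem~\ref{th:live}}

A plan has polynomial size and can be guessed. Its realizations are described by an existential formula $\Psi$ of polynomial size with $m+1$ positive occurrences of relations $\Reach_{\theta_{H_i}}$.

\paragraph{Part (b).}
Here $w$ is polynomial and $w^\circ\le k$. By Theorem~\ref{th:main}(a), we can turn $\Psi$ into an existential Presburger formula in polynomial time. With Lemma~\ref{lem:plan}, this gives membership in NP.

For hardness, it is NP-hard to decide whether a given location $\ell$ of an acyclic automaton can be occupied on a path from some initial configuration~\cite[Theorem~1]{BEL}. Add an unguarded self-loop to $\ell$, and take the formula $\F(\{\ell\}\ne0)$, which has weight $0$.

\paragraph{Part (a).}
Suppose $\Psi$ has a solution. By Theorem~\ref{th:main}(b), each of its triples $(\sigma_i,\sigma_i',y_i)$ lies in a subrelation of $\Reach_{\theta_{H_i}}$ defined by an existential formula of polynomial size. Substituting these formulas into $\Psi$ gives a satisfiable existential Presburger formula of polynomial size that implies $\Psi$. So $\Psi$ has a solution with polynomially many bits.

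The algorithm guesses a plan and such a solution. All conditions except membership in $\Reach_{\theta_{H_i}}$ are checked directly. For the latter, it guesses a path from $\sigma_i$ one firing at a time, storing only the current configuration and the unused part of $y_i$. It checks $\theta_{H_i}$ in every configuration, and checks that the path is at $\sigma_i'$ when $y_i$ is used up. This needs polynomial space, so the problem is in PSPACE by Savitch's theorem. Hardness is Theorem~\ref{th:hard}. \qed

\section{Detailed proofs from Section~\ref{sec:class}}\label{app:class}

\subsection{Proof of Theorem~\ref{th:class}(a) and (b)}

Let $f$ be semi-monotone, and obtain $f^+$ from $f$ by setting the coordinates in $Z(f)$ to $0$. Then $f^+$ is monotone, and $f(\alpha)=f^+(\alpha)\wedge\bigwedge_{j\in Z(f)}\neg\alpha_j$. Moreover, $f$ is negative iff $f^+$ is constant.

So in case (b) every $\mathfrak F$-formula is equivalent to an invariant of linear size, and in case (a) to one of weight $0$. The upper bounds follow from Theorem~\ref{th:live}, and its NP-hardness proof applies with the empty conjunction as $\theta$.

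If $f^+$ is not constant, then $f^+(0,\dots,0)=0$ and $f^+(1,\dots,1)=1$. Taking $S_j=\emptyset$ for $j\in Z(f)$ and $S_j=S$ otherwise, we express $S\ne0$. Theorem~\ref{th:hard} then gives PSPACE-hardness. \qed

\subsection{Proof of Theorem~\ref{th:class}(c)}

\paragraph{Conditional emptiness tests.}
Let $f\in\mathfrak F$ not be semi-monotone. Then there are a coordinate $j$ and vectors $\alpha,\beta$ satisfying $f$, with $\alpha_j=0$ and $\beta_j=1$, such that raising coordinate $j$ of $\alpha$ falsifies $f$.

Given sets $X,Y,W$ of locations, let $S_i$ be the union of $X$ (if $\alpha_i=1$), $Y$ (if $\beta_i=1$), and $W$ (if $i=j$). Write $\mathit{test}(X,Y,W)$ for $f(S_1\ne0,\dots,S_k\ne0)$. If $Y$ is occupied and $X$ is empty, the argument of $f$ is $\beta$. If $X$ is occupied and $Y$ is empty, the argument is $\alpha$, with coordinate $j$ raised iff $W$ is occupied. Hence, whenever exactly one of $X$ and $Y$ is occupied,
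\begin{equation}\label{eq:test}
\mathit{test}(X,Y,W)\iff(X\ne0\Rightarrow W=0).
\end{equation}

\paragraph{The automaton.}
It is undecidable whether a system of linear equations and product equations $c_h=a_h\cdot b_h$, for $h=1,\dots,m$ with $m\ge1$, has a solution in $\N$~\cite{Mat}. Here $a_h,b_h,c_h$ are among the unknowns. As parameters we take the unknowns and $n$. The resilience condition consists of the linear equations and $n=\sum_h(1+a_h)$, and $N=n$. There is a single initial location $\ell_{\mathit{in}}$, and a shared variable $x$ counts the processes that have left it.

Each product equation $c=a\cdot b$ gets its own gadget. It has \emph{leader} locations $\ell_*,\ell_0,\ell_1,\ell_2$, \emph{worker} locations $q_0,q_1,q_2$, and shared variables $\mathit{ld},\mathit{wk},\mathit{go},x_b,x_c$. With indices modulo $3$, its rules are
\begin{gather*}
(\ell_{\mathit{in}},\ \ell_*,\ \mathit{ld}<1,\ \inc{\mathit{ld}}\wedge\inc{x}),\qquad
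(\ell_{\mathit{in}},\ q_0,\ \mathit{wk}<a,\ \inc{\mathit{wk}}\wedge\inc{x}),\\
(\ell_*,\ \ell_0,\ x\ge n,\ \inc{\mathit{go}}),\qquad
(\ell_i,\ \ell_{i+1},\ \true,\ u_i),\qquad
(q_i,\ q_{i+1},\ \mathit{go}\ge1,\ u_i').
\end{gather*}
The update $u_2$ increments $x_b$, the update $u_2'$ increments $x_c$, and the other $u_i,u_i'$ are zero.

Let $\theta$ be the conjunction, over all gadgets and all $i$, of
\[
\mathit{test}\bigl(\{\ell_i\},\ \{\ell_{\mathit{in}},\ell_*,\ell_{i+1},\ell_{i+2}\},\ \{q_{i+2}\}\bigr).
\]
Let $\pi$ be the conjunction, over all gadgets, of
\begin{gather}
\{\ell_{\mathit{in}},\ell_*,\ell_1,\ell_2,q_1,q_2\}=0,\label{eq:home}\\
(x_b<b\ \vee\ x_b\ge b+1\ \vee\ x_c<c\ \vee\ x_c\ge c+1)\Rightarrow\Loc=0.\label{eq:val}
\end{gather}
Since $n\ge1$, condition (\ref{eq:val}) says that $x_b=b$ and $x_c=c$. Finally, add self-loops without updates to $\ell_0$: an unguarded one, and one for each guard in (\ref{eq:val}), so that these guards occur in the automaton.

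\paragraph{Correctness.}
Consider a configuration reachable from an initial one. If $\ell_{\mathit{in}}$ is occupied, then $x<n$, so $\ell_0,\ell_1,\ell_2$ are empty in every gadget. If $\ell_{\mathit{in}}$ is empty, all $n=\sum_h(1+a_h)$ processes have entered the gadgets. Gadget $h$ admits at most one leader and $a_h$ workers, so it has exactly these numbers. In both cases (\ref{eq:test}) applies. Thus $\theta$ says that, in each gadget, no worker is in $q_{i+2}$ while the leader is in $\ell_i$.

Fix a gadget and a $\theta$-path from an initial configuration. Workers cannot leave $q_0$ before the leader enters $\ell_0$. From then on, for a given worker, let $\delta$ be the number of its moves along its 3-cycle minus the number of moves of the leader along its 3-cycle. Initially $\delta=0$. Each firing changes $\delta$ by at most one, and $\theta$ forbids $\delta\equiv2\pmod3$. So $\delta\in\{0,1\}$ at all times.

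When (\ref{eq:home}) holds, $\delta\equiv0\pmod3$, and so $\delta=0$. Each of the $a$ workers has then completed exactly $x_b$ rounds, which gives $x_c=a\cdot x_b$. Therefore the parameters of any path satisfying $\G\theta\wedge\F\pi$ solve the system.

Conversely, given a solution, distribute the processes to the gadgets and move every leader to $\ell_0$. In each gadget, repeat the following $3b$ times: move every worker once, and then move the leader once. This maintains $\theta$ and establishes $\pi$. An unguarded self-loop extends the path forever. So $\mathrm{MC}(\mathfrak F)$ is undecidable.

For the last claim, take the system consisting of the single equation $c=a\cdot b$. Consider the configurations that satisfy (\ref{eq:home}) and are reachable by a $\theta$-path from an initial configuration. By the above, their projection to $(a,x_b,x_c)$ is the graph of multiplication, which is not Presburger definable. \qed

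\end{document}
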